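\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}[thmintro]{Proposition}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Jord}{\mathrm{Jord}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

\begin{document}

\title{On socles of standard modules for classical $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all irreducible subrepresentations of all standard modules of the quasi-split
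symplectic, orthogonal and unitary groups over a $p$-adic field. No genericity or regularity is
assumed. The socle is always multiplicity free. Its constituents are indexed by signs on Jordan
blocks, together with one marked point for each change of sign, subject to two elementary conditions.

The generalized injectivity conjecture, now a theorem, identifies one constituent of the socle of a
generic standard module. Our classification shows that openness of L-parameters does not account
for the others. A generic standard module can have a subrepresentation whose L-parameter is not
open, and a discrete series constituent which is not a subrepresentation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a non-archimedean local field of characteristic zero. By a classical group $G$ we mean
a quasi-split group $Sp_{2N}(F)$, $SO_{2N+1}(F)$, $O_{2N}(F)$ or $U_N (F)$. Representations will be
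smooth, complex and of finite length.

The standard modules of $G$ are the parabolically induced representations
\[
\lambda (\mf m) \rtimes \tau = \delta [u_1,a_1] \times \cdots \times \delta [u_k,a_k] \rtimes \tau ,
\qquad u_1 + a_1 \geq \cdots \geq u_k + a_k > 0 .
\]
Here $\tau$ is an irreducible tempered representation of a smaller classical group,
$\mf m = \sum_i [u_i,a_i]$ is a multisegment and $\delta [u,a]$ is the essentially square-integrable
representation attached to a segment. Such a module has just one irreducible quotient.
Solleveld \cite[Introduction]{Sol} asks what its irreducible subrepresentations are, and points out
that knowing the Jordan--H\"older multiplicities does not settle this. In this paper we answer the
question for classical groups.\\

\textbf{Earlier work on submodules of standard modules}\\
For general linear groups the socle of a standard module is irreducible and generic, by a theorem of
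Jacquet and Shalika \cite{JaSh}. For other groups the known results are of two kinds.
\begin{itemize}
\item Casselman and Shahidi \cite{CaSh} conjectured that a generic constituent of a standard module
always lies in the socle. This was proven by Hanzer \cite{Han} for symplectic and orthogonal groups,
by Dijols \cite{Dij} for a much larger class, and by Solleveld \cite{Sol} for all quasi-split groups.
It provides one irreducible subrepresentation, in the case that $\tau$ is generic.
\item The whole socle is known for several families. Already with one segment and $\tau$
supercuspidal it can have length two, see \cite{MaTa}. Mui\'c \cite{Mui1} found the composition
series for one segment and $\tau$ strongly positive. Atobe \cite{Ato3} computed the socle of the
representation induced from one essentially Speh representation and one representation of Arthur
type, which for $Sp_{2N}$ and $SO_{2N+1}$ covers the case $k=1$. Ciganovi\'c \cite{Cig} treated a
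family with $k$ segments and $2^k$ irreducible subrepresentations.
\end{itemize}
There is also a reducibility criterion for standard modules, due to Mui\'c \cite{Mui2}.
The results for one segment cannot simply be iterated, because the socle of $\delta \rtimes \Pi$
may be larger than that of $\delta \rtimes \soc (\Pi)$.\\

\textbf{The classification}\\
A short argument (Proposition \ref{prop:ugly}) reduces the problem to supercuspidal lines
$\{ \rho |\det|^x : x \in \alpha + \Z \}$ which are self-dual. These are treated independently of
each other, so in this introduction we look at one line and denote its points by $x$.

Let $\Jord (\tau)$ be the set of $x \geq 0$ such that the L-parameter of $\tau$ contains
$\rho \boxtimes S_{2x+1}$. The enhancement of the L-parameter gives a function
$\epsilon_\tau : \Jord (\tau) \to \{\pm 1\}$. On a half-integral line we add the point $-1/2$ to
$\Jord (\tau)$, and on a line of bad parity we add all points $x \geq -1/2$, in both cases with
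sign $+1$. We put
\[
B = \Jord (\tau) \cup \{ b \geq 0 : \mf m \text{ has a segment } [-b,a] \} .
\]
Let $\eta : B \to \{\pm 1\}$ be an extension of $\epsilon_\tau$. A \emph{jump} of $\eta$ is an
interval $J = (b,c]$ between consecutive elements of $B$ with $\eta (b) \neq \eta (c)$. For a jump,
let $b_1 \in B$ be minimal such that $\eta$ is constant on $B \cap [b_1,b]$, and put
\[
p_J = \begin{cases}
1 + \max \big( \Jord (\tau) \cap [b_1,b] \big) & \text{if } \Jord (\tau) \cap [b_1,b] \neq \emptyset, \\
-b_1 & \text{otherwise.}
\end{cases}
\]
A \emph{marking} $w$ is a choice of a point $w_J \in [b,c)$ for each jump $J = (b,c]$. Let $m(x)$
be the number of segments of $\mf m$ that contain $x$. We call $(\eta,w)$ \emph{valid} if for every jump:
\begin{itemize}
\item[(V1)] $m (w_J + 1) \leq m(x)$ for all $x \in (w_J,c]$,
\item[(V2)] $[p_J,w_J]$ is covered by the segments $[u,a]$ of $\mf m$ with $a \leq w_J$.
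\end{itemize}

\begin{thmintro} \textup{(see Theorem \ref{thm:main} and Corollary \ref{cor:all})} \label{thm:A}\\
The socle of every standard module of a classical group is multiplicity free. In the above setting
\[
\soc \big( \lambda (\mf m) \rtimes \tau \big) \; \cong \bigoplus_{(\eta,w) \text{ valid}} M(\eta,w) ,
\]
where the $M(\eta,w)$ are irreducible and mutually inequivalent.
\end{thmintro}

The representation $M(\eta,w)$ is explicit. It arises from a tempered representation with signs
$\eta$ by a prescribed sequence of operations $\pi \mapsto \soc (\Gamma \rtimes \pi)$, where
$\Gamma$ is an irreducible product of segments with positive exponents (Definition \ref{def:M}).
Each of these socles is irreducible. For $Sp_{2N}$ and $SO_{2N+1}$ its Langlands parameter can be
computed with \cite{AtMi,Ato3}.

In \cite{Sol} generalized injectivity is explained by two properties of generic representations:
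their L-parameters are open and their enhancements are trivial. One might hope that openness alone
governs the socle. Theorem \ref{thm:A} shows that this fails in both directions.

\begin{propintro} \textup{(see Proposition \ref{prop:open})}
\enuma{
\item There is a generic standard module of $SO_{21}(F)$ with a discrete series constituent which
is not a subrepresentation.
\item There is a generic standard module of $SO_9 (F)$ with an irreducible subrepresentation whose
L-parameter is not open.
}
\end{propintro}

\textbf{Outline of the proof}\\
Unlike \cite{Sol}, we work with Jacquet modules and use no geometry. We break each segment into a
self-dual core and supercuspidal representations with positive exponents. That embeds
$\lambda (\mf m) \rtimes \tau$ in a direct sum of standard modules $P \rtimes \tau_\eta$, where $P$
is a product of supercuspidal representations and $\tau_\eta$ is tempered.

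The main observation is that the socle of $P \rtimes \tau_\eta$ \emph{can} be computed in stages,
provided that one cuts $P$ at the Jordan blocks of $\tau_\eta$ (Lemma \ref{lem:sat}). Each stage
is a small problem for a general linear group, whose solutions give the marked points
(Section \ref{sec:positive}). In Section \ref{sec:main} we decide which of the resulting
representations lie in $\lambda (\mf m) \rtimes \tau$, and that leads to (V2).

From the endoscopic classification \cite{Art,Mok,AGIKMS} we use the half-integrality of
supercuspidal reducibility points, and the parametrization of tempered representations with the
properties (T1) and (T2) from Section \ref{sec:temp}. The method is tied to classical groups.
We obtain no results for exceptional groups.

\section{Standard modules and Jacquet modules}
\label{sec:setup}

We let $G$ run through a fixed Witt tower of classical groups. The general linear groups $GL_k$ are
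taken over $F$, or over the relevant quadratic extension in the unitary case. We write
$\nu = |\det|$, and $\sigma^\vee$ for the contragredient, composed with Galois conjugation in the
unitary case. Normalized parabolic induction is denoted by $\times$ and $\rtimes$.

A line is a set $\{ \rho \nu^x : x \in \alpha + \Z \}$ with $\rho$ unitary supercuspidal and $\alpha$
real. It is self-dual if $\rho \cong \rho^\vee$ and $2 \alpha \in \Z$. When the line is understood,
we denote the point $\rho \nu^x$ by $x$ and the representation by $\rho_x$. The point is positive
if $x > 0$. All intervals are subsets of a line.

A segment $[u,a]$ has bottom $u$ and top $a$, and $\delta [u,a]$ is the unique irreducible
subrepresentation of $\rho_a \times \cdots \times \rho_u$. Empty segments are omitted. On a
self-dual line we abbreviate $\delta_b = \delta [-b,b]$. A segment $[u',a']$ precedes $[u,a]$ if they
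lie on the same line, $u' < u \leq a'+1$ and $a' < a$. Two segments are linked if one precedes the
other. If $\Delta,\Delta'$ are not linked, then
$\delta (\Delta) \times \delta (\Delta') \cong \delta (\Delta') \times \delta (\Delta)$,
and we say that these factors commute.

For a multisegment $\mf m$, let $\lambda (\mf m)$ be the product of the $\delta (\Delta)$ with
$\Delta \in \mf m$, ordered so that no segment precedes a segment to its right. An elementary
operation replaces two linked segments by their union and their intersection. We write
$\mf m \leq \mf n$ if $\mf n$ arises from $\mf m$ by elementary operations.

The multiplicity function of $\mf m$ assigns to $x$ the number of segments containing $x$.
For a given multiplicity function $\mu$ there is a smallest multisegment, consisting of single
points, and a largest one, consisting of pairwise unlinked segments. We denote the associated
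modules $\lambda (\mf m)$ by $P(\mu)$ and $\Gamma (\mu)$, respectively. We will use the following facts.
\begin{itemize}
\item[(Z1)] $\lambda (\mf m)$ has a unique irreducible quotient $L(\mf m)$. It occurs once, and it is
the socle of the product in the reverse order. The constituents of $\lambda (\mf m)$ are the
$L(\mf n)$ with $\mf n \geq \mf m$ \cite{Zel}.
\item[(Z2)] If $\mf m \leq \mf n$, then $\lambda (\mf n) \into \lambda (\mf m)$ \cite[\S 4.3]{EmHe}.
\item[(Z3)] If $\mf m$ has multiplicity function $\mu$, then $\Gamma (\mu)$ is the only generic
constituent of $\lambda (\mf m)$. It occurs once and it is the socle \cite{Zel,JaSh}.
\end{itemize}

Let $J$ be a set of supercuspidal representations with $J \cap J^\vee = \emptyset$. For a nonzero
representation $\Pi$ of $G$, let $\deg_J \Pi$ be the largest $k$ such that the Jacquet module of $\Pi$
for the Levi subgroup $GL_k \times G'$ has a constituent whose first factor is supported in $J$. These
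constituents make up a direct summand of that Jacquet module, which we call $r_J \Pi$.
We say that $\Pi$ is $J$-reduced if $\deg_J \Pi = 0$. By exactness, $\deg_J \Pi$ is the maximum of
the degrees of the constituents of $\Pi$.

Suppose that $r_J N = T \otimes N_0$. Then $N_0$ is $J$-reduced, by the maximality of the degree.
For $Y$ supported in $J$ we have
\begin{equation}\label{eq:geo1}
r_J (Y \rtimes N) \cong (Y \times T) \otimes N_0 .
\end{equation}
Next let $J = (b,c]$ be an interval of positive points. Let $\Delta_i$ be segments, such that those
on the line of $J$ are contained in $[-b,c]$. Then
\begin{equation}\label{eq:geo2}
r_J \Big( \prod\nolimits_i \delta (\Delta_i) \rtimes N \Big) \cong
\Big( \prod\nolimits_i \delta (\Delta_i \cap J) \times T \Big) \otimes
\Big( \prod\nolimits_i \delta (\Delta_i \setminus J) \rtimes N_0 \Big) .
\end{equation}
Both formulas are instances of the geometric lemma \cite{BeZe,Tad}. The supports of $Y$ and of the
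$\delta (\Delta_i)$ do not meet $J^\vee$, so only one double coset contributes in the top degree.
In particular they are isomorphisms of representations, and not just of semisimplifications.

The next lemma is a version of the familiar technique of highest derivatives \cite{Jan,LaMi}.
The above definitions and this lemma also apply to general linear groups, with $\times$ instead
of $\rtimes$.

\begin{lem}\label{lem:J}
\enuma{
\item For irreducible $\pi$, the module $r_J \pi = \pi^J \otimes \pi_J$ is irreducible and
$\pi = \soc (\pi^J \rtimes \pi_J)$. The map $\pi \mapsto (\pi^J,\pi_J)$ is a bijection onto the set
of pairs of irreducible representations, the first supported in $J$ and the second $J$-reduced.
\item Suppose that $r_J N = T \otimes N_0$ and that every irreducible subrepresentation of $N$ has
$J$-degree $\deg_J N$. Then $N \into T \rtimes N_0$. For $Y$ supported in $J$ and $\pi$ irreducible:
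\[
\Hom (\pi, Y \rtimes N) \cong \Hom (\pi^J, Y \times T) \otimes \Hom (\pi_J, N_0) .
\]
Here $\Hom$ between representations of different groups is zero.
\item If $I \subset J$ and $\pi$ is irreducible, then $\pi^I = (\pi^J)^I$ and
$\pi_I = \soc ( (\pi^J)_I \rtimes \pi_J )$.
}
\end{lem}
\begin{proof}
(a) Let $(\sigma,\pi_0)$ be a pair as in the statement. By \eqref{eq:geo1},
$r_J (\sigma \rtimes \pi_0) = \sigma \otimes \pi_0$. By Frobenius reciprocity every nonzero
subrepresentation of $\sigma \rtimes \pi_0$ has $\sigma \otimes \pi_0$ in its Jacquet module.
Hence the socle is irreducible, with $r_J$ equal to $\sigma \otimes \pi_0$. Any irreducible $\pi$ arises
in this way, from an irreducible quotient of $r_J \pi$.\\
(b) The adjunction map $N \to T \rtimes N_0$ induces an isomorphism on $r_J$. Thus all constituents
of its kernel and cokernel have degree less than $\deg_J N$. The kernel is then zero by assumption.
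By Frobenius reciprocity $\Hom (\pi, Y \times T \rtimes N_0)$ equals the right hand side of the
formula, and it vanishes unless $\deg_J \pi = \deg_J (Y \rtimes N)$. Such a $\pi$ is not a constituent
of $Y \rtimes \big( (T \rtimes N_0) / N \big)$, so every homomorphism lands in $Y \rtimes N$.\\
(c) We have $\pi \into (\pi^J)^I \rtimes \big( (\pi^J)_I \rtimes \pi_J \big)$, and the module in
brackets is $I$-reduced. Apply parts (a) and (b).
\end{proof}

Consider a standard module $\lambda (\mf m) \rtimes \tau$. Let $\mf m_{sd}$ be the part of $\mf m$ on
self-dual lines. We can write $\tau \cong \tau_u \rtimes \tau_{sd}$, where $\tau_u$ is a product of
discrete series representations on lines that are not self-dual, and the supercuspidal support of the
tempered representation $\tau_{sd}$ involves only self-dual lines. Let $J_u$ be a union of lines,
one from each pair of distinct dual lines. Collect the segments of $\mf m - \mf m_{sd}$ and of $\tau_u$,
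and replace those outside $J_u$ by their duals. This gives a multisegment $\mf n$ in $J_u$,
say with multiplicity function $\mu_u$.

\begin{prop}\label{prop:ugly}
The map $M \mapsto \soc (\Gamma (\mu_u) \rtimes M)$ is a bijection from the constituents of
$\soc (\lambda (\mf m_{sd}) \rtimes \tau_{sd})$ to those of $\soc (\lambda (\mf m) \rtimes \tau)$,
and it preserves multiplicities.
\end{prop}
\begin{proof}
All supercuspidal reducibility points lie on self-dual lines. For $\Delta$ on any other line, the
intertwining operator $\delta (\Delta) \rtimes \tau_{sd} \to \delta (\Delta)^\vee \rtimes \tau_{sd}$
is therefore the restriction of a product of invertible rank one operators, and it is an isomorphism.
Factors on different lines commute. Hence we can dualize the segments outside $J_u$ one at a time,
starting with the rightmost one. We obtain
\[
\lambda (\mf m) \rtimes \tau \cong \lambda (\mf n) \rtimes \big( \lambda (\mf m_{sd}) \rtimes \tau_{sd} \big) .
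\]
The module in brackets is $J_u$-reduced. Now apply Lemma \ref{lem:J}.b and (Z3).
\end{proof}

From now on all lines are self-dual, unless we say otherwise.

\section{Tempered representations and their layers}
\label{sec:temp}

Let $\tau$ be irreducible and tempered, with L-parameter $\phi$. For a point $x \geq 0$ on a line of
$\rho$, let $n_\tau (x)$ be the multiplicity of $\rho \boxtimes S_{2x+1}$ in $\phi$, where $S_d$ is
the $d$-dimensional irreducible representation of $SL_2 (\mathbb C)$. The line is good if these summands
have the same duality type as $\phi$, and bad otherwise.

We define a set of points $\Jord (\tau)$ with a sign function $\epsilon_\tau$. On a good line it consists
of the $x$ with $n_\tau (x) > 0$, with the signs given by the enhancement of $\phi$. If the line is
half-integral we add $-1/2$, with sign $+1$. On a bad line $\Jord (\tau)$ consists of all
$x \geq -1/2$, with sign $+1$.

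We need two known properties of this parametrization, which go back to \cite{MoTa}.
The first is part of \cite{Art,Mok}, see also \cite{AGIKMS}. For the second we refer to \cite{Ato1} and
\cite[\S 3]{Ato2} for $Sp_{2N}$ and $SO_{2N+1}$, and to \cite[Appendix C]{AGIKMS} in general.
\begin{itemize}
\item[(T1)] For $b \geq 0$, $\delta_b \rtimes \tau$ is the direct sum of the tempered representations
with L-parameter $\phi \oplus (\rho \boxtimes S_{2b+1})^{\oplus 2}$ whose sign function extends
$\epsilon_\tau$, each occurring once. Thus it is irreducible if $b \in \Jord (\tau)$, and otherwise it
has two summands.
\item[(T2)] Let $x > 0$. If $x-1, x \in \Jord (\tau)$ and $\epsilon_\tau (x-1) \neq \epsilon_\tau (x)$, then
$\tau^{\{x\}} = \rho_x^{n_\tau (x) - 1}$. Otherwise $\tau^{\{x\}} = \rho_x^{n_\tau (x)}$ and $\tau_{\{x\}}$
is tempered. Its enhanced L-parameter is obtained by replacing all copies of $\rho \boxtimes S_{2x+1}$
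by $\rho \boxtimes S_{2x-1}$, with the same sign. (Here $S_0 = 0$.)
\end{itemize}

\begin{defn}
The set $\Jord (\tau)$ cuts the positive points of each line into intervals $(b,c]$, where $c = \infty$
is allowed. These are the \emph{layers} of $\tau$. A layer is a \emph{jump} if $b,c \in \Jord (\tau)$ and
$\epsilon_\tau (b) \neq \epsilon_\tau (c)$.
\end{defn}

For a layer $(b,c]$ we have $b \in \Jord (\tau)$ or $b = 0$. Given $c$ and $n = n_\tau (c)$, with
$n_\tau (\infty) = 0$, we write
\[
T_x = \delta [x+1,c]^n \qquad \text{and} \qquad T_x^- = \delta [x+1,c]^{n-1} \times \delta [x+2,c] .
\]
The latter is only used when $n \geq 1$ and $x < c$. Both are irreducible.

\begin{lem}\label{lem:T}
Let $J = (b,c]$ be an interval of positive points, such that no element of $\Jord (\tau)$ lies strictly
between $b$ and $c$. Then $\tau^J = T_b^-$ if $J$ is a jump, and $\tau^J = T_b$ otherwise.
\end{lem}
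\begin{proof}
Write $\tau^J = L(\mf p)$. By (Z1) it embeds in the product of the segments of $\mf p$ ordered by
increasing tops. If $x$ is the smallest top, then $\tau$ is not $\{x\}$-reduced, and (T2) forces $x = c$.
Hence $\tau^J = \prod_i \delta [u_i,c]$.

Now pass from $\tau$ to its reduced part at $c$, then at $c-1$, and so on down to $b+1$. By Lemma
\ref{lem:J}.c the number of factors $\rho_x$ split off at $x$ is $\# \{ i : u_i \leq x \}$. By (T2) this
number is $n$, except that it is $n-1$ when $x = b+1$ and $J$ is a jump.
\end{proof}

The next result will allow us to compute socles one layer at a time.

\begin{lem}\label{lem:sat}
Let $J = (b,c]$ be a layer of $\tau$. Let $\mu$ be a multiplicity function on the positive points,
which on the line of $J$ vanishes above $b$. Then $N = P(\mu) \rtimes \tau$ satisfies the assumptions of
Lemma \ref{lem:J}.b, with $T = \tau^J$.
\end{lem}
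\begin{proof}
Write $P = P(\mu)$. By \eqref{eq:geo2}, $r_J N = \tau^J \otimes (P \rtimes \tau_J)$. We must show that
every irreducible $S \subset N$ has $J$-degree $\deg_J \tau$. This is trivial for $c = \infty$. If
$b \leq 0$, then $P$ lives on other lines, so $N \into \tau^J \times P \rtimes \tau_J$ and we are done.

Suppose that $b > 0$, so that $b \in \Jord (\tau)$. Let $k \in \{n-1,n\}$ be the number of factors
$\delta [b+1,c]$ of $\tau^J$. By (T1), $\delta_b^k \rtimes \tau$ is irreducible. By \eqref{eq:geo2} and
Lemma \ref{lem:J}.a it is the unique irreducible subrepresentation of
$\tau^J \times \delta_b^k \rtimes \tau_J$. By (Z2), $\tau^J \times \delta_b^k$ contains the module
\[
W = \begin{cases}
\delta [-b,c]^k \times \delta [b+2,c] & \text{if $J$ is a jump,} \\
\delta [-b,c]^k & \text{otherwise.}
\end{cases}
\]
It follows that $\delta_b^k \rtimes \tau \into W \rtimes \tau_J$. No point of $(0,b]$ is linked with
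$[-b,b]$, $[-b,c]$ or $[b+2,c]$, so $P$ commutes with $\delta_b$ and with $W$. Thus
\[
\delta_b^k \rtimes S \into P \times \delta_b^k \rtimes \tau \into P \times W \rtimes \tau_J
\cong W \times P \rtimes \tau_J \into \tau^J \times \delta_b^k \times P \rtimes \tau_J .
\]
Therefore $\deg_J (\delta_b^k \rtimes S) \geq \deg_J \tau$. By \eqref{eq:geo2} the left hand side
equals $\deg_J S$.
\end{proof}

We also record a well-known embedding, compare \cite{MoTa}.

\begin{lem}\label{lem:pair}
Let $0 \leq b < w$ with $\Jord (\tau) \cap [b,w] = \emptyset$, and let $s \in \{\pm 1\}$. Let $\tau'$ be
the tempered representation with L-parameter
$\phi \oplus \rho \boxtimes S_{2b+1} \oplus \rho \boxtimes S_{2w+1}$, whose sign function extends
$\epsilon_\tau$ and equals $s$ at $b$ and $w$. Then $\tau' \into \delta [-b,w] \rtimes \tau$.
\end{lem}
\begin{proof}
Put $J = (b,w]$. By Lemma \ref{lem:T} and (T2), $\tau'^J = \delta [b+1,w]$ and $\tau'_J$ is a summand
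of $\delta_b \rtimes \tau$. So $\tau'$ embeds in $\delta [b+1,w] \times \delta_b \rtimes \tau$, and has
the same $J$-degree. By \eqref{eq:geo2}, the subrepresentation $\delta [-b,w] \rtimes \tau$ accounts
for all of $r_J$ of this module. Hence $\tau'$ maps to zero in the quotient.
\end{proof}

\section{Induction from positive supercuspidal representations}
\label{sec:positive}

In this section we find the socle of $P(\mu) \rtimes \tau$, for $\mu$ supported on positive points.
We start with the problem for general linear groups that belongs to a single layer. It is a small and
explicit case of the socle problems that arise from Bernstein--Zelevinsky derivatives, see \cite{Cha}.

Fix a bounded interval $J = (b,c]$, an integer $n$ and a multiplicity function $\mu$ on $J$. We say that
an irreducible representation is \emph{full at} $x \in [b,c]$ if its $(x,c]$-degree equals that of
$\Gamma (\mu |_{(x,c]}) \times T_x$. We say that $w \in [b,c)$ is \emph{admissible} for $\mu$ if
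\[
\mu > 0 \text{ on } (b,w] \qquad \text{and} \qquad \mu (w+1) \leq \mu (x) \text{ for all } x \in (w,c] .
\]
The second condition means that every segment of $\Gamma (\mu)$ which contains $w+1$ has top $c$.
Indicator functions will be denoted by $1_{(b,w]}$ and the like.

\begin{lem}\label{lem:GL}
\enuma{
\item The socle of $P(\mu) \times T_b$ is $\Gamma (\mu) \times T_b$. It is irreducible and full at
every $x \in [b,c]$.
\item Let $n \geq 1$. The socle of $P(\mu) \times T_b^-$ is a direct sum of irreducible representations
$\sigma_w$, one for each admissible $w$. They satisfy
\begin{equation}\label{eq:sigma}
\sigma_w^{(w,c]} \cong \Gamma (\mu |_{(w,c]}) \times T_w^- ,
\end{equation}
and $w$ is the largest point at which $\sigma_w$ is not full.
\item $\sigma_w = \soc \big( \Gamma (\mu - 1_{(b,w]}) \times \soc (\delta [b+1,w] \times T_b^-) \big)$,
and the inner socle is irreducible.
}
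\end{lem}
\begin{proof}
(a) The segment $\Delta = [b+1,c]$ is not linked with any segment in $J$. Apply (Z3) and \eqref{eq:geo2}.\\
(b) The last claim follows from \eqref{eq:sigma}, by Lemma \ref{lem:J}.c and \eqref{eq:geo2}. We prove the
others by induction on $c-b$. If $c = b+1$, then $P(\mu) \times T_b^-$ is a power of $\rho_c$ and hence
irreducible. Suppose that $c > b+1$, and put $D = [b+2,c]$ and $k = \mu (b+1)$.

The unique generic constituent of $P(\mu) \times T_b^-$ lies in the submodule
$\Gamma (\mu) \times T_b^-$. The only linked pairs of segments in there are formed by $D$ and a segment
$[b+1,a]$ of $\Gamma (\mu)$ with $a < c$. There are no such pairs if and only if $b$ is admissible, and
then $\sigma_b := \Gamma (\mu) \times T_b^-$ is irreducible. Otherwise (Z1) shows that the socle of
$\Gamma (\mu) \times T_b^-$ is not generic.

It remains to find the non-generic irreducible subrepresentations. If $k = 0$, there are none by (Z3),
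and no $w > b$ is admissible. Let $k > 0$. By (Z1) and (Z3), $\rho_{b+1}^k \times \delta (D)$ has length
two, with a non-generic subrepresentation $K$ and quotient $\rho_{b+1}^{k-1} \times \delta (\Delta)$.
With $N = \delta (\Delta)^{n-1} \times K$ we get an exact sequence
\[
0 \to P(\mu |_D) \times N \to P(\mu) \times T_b^- \to
P(\mu |_D) \times \rho_{b+1}^{k-1} \times \delta (\Delta)^n \to 0 .
\]
The last term has a generic socle and the first has no generic constituent. So we are looking for the
socle of $P(\mu |_D) \times N$. We have
\[
N \into \delta (\Delta)^{n-1} \times \rho_{b+1}^k \times \delta [b+3,c] \times \rho_{b+2}
\into T_{b+1}^- \times \big( \rho_{b+1}^{n-1+k} \times \rho_{b+2} \big) .
\]
The module in brackets has length two, with a non-generic subrepresentation $N_0$ and a generic quotient
$Q$. Since $Q$ accounts for all of its $r_D$, the representation $N_0$ is $D$-reduced. By (Z3) the socle
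of $T_{b+1}^- \times Q$ is generic, so $N$ maps to zero in there. Hence $N \into T_{b+1}^- \times N_0$,
and by Lemma \ref{lem:J}.a the assumptions of Lemma \ref{lem:J}.b hold for $N$ and $D$.

Thus $\sigma \mapsto \sigma^D$ matches the socle of $P(\mu |_D) \times N$ with the socle of
$P(\mu |_D) \times T_{b+1}^-$. As $k > 0$, a point $w > b$ is admissible for $\mu$ if and only if it is
admissible for $\mu |_D$. We conclude with the induction hypothesis and Lemma \ref{lem:J}.c.\\
(c) The only admissible point for $1_{(b,w]}$ is $w$. By part (b),
$\sigma' = \soc (\delta [b+1,w] \times T_b^-)$ is irreducible and $\sigma'^{(w,c]} = T_w^-$.
Put $\Gamma = \Gamma (\mu - 1_{(b,w]})$. By (Z2), $\Gamma \times \delta [b+1,w] \into P(\mu)$, so any
irreducible subrepresentation of $\Gamma \times \sigma'$ is one of the $\sigma_{w'}$. It is not full at $w$,
because $\sigma'^{(w,c]} = T_w^-$.

On the other hand $\sigma' \into T_{w+1} \times \sigma''$ for some $\sigma''$. Since $w$ is admissible,
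every segment of $\Gamma$ containing $w+1$ has top $c$, so $\Gamma \times T_{w+1}$ is irreducible. The embedding
$\sigma_{w'} \into \Gamma \times T_{w+1} \times \sigma''$ shows that $\sigma_{w'}$ is full at every $x > w$.
Therefore $w' = w$.
\end{proof}

\begin{defn}\label{def:M}
Let $\tau$ be tempered and let $\mu$ be a multiplicity function on the positive points. A \emph{marking}
$w$ of $\tau$ is a choice of $w_J \in [b,c)$ for every jump $J = (b,c]$. For the other layers we put
$w_J = b$. The marking is admissible if, for every jump, $w_J$ is admissible for $\mu |_J$. In that case we put
\[
\mathcal S_J (\pi) = \soc \Big( \Gamma \big( \mu |_J - 1_{(b,w_J]} \big) \rtimes
\soc \big( \delta [b+1,w_J] \rtimes \pi \big) \Big) .
\]
We define $M(\mu,\tau,w)$ by applying to $\tau$ the operations $\mathcal S_J$ for all layers that meet
the support of $\mu$, on each line in increasing order.
\end{defn}

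If $J$ and $J'$ lie on different lines, then $\pi^{J \cup J'} = \pi^J \times \pi^{J'}$. By Lemma
\ref{lem:J}.b for $J \cup J'$, the operation $\mathcal S_J$ changes only the first factor, and it does not
change $\pi_{J \cup J'}$. Hence $\mathcal S_J$ and $\mathcal S_{J'}$ commute, and $M(\mu,\tau,w)$ is
well-defined.

\begin{thm}\label{thm:pos}
\enuma{
\item Each $M(\mu,\tau,w)$ is irreducible, and
\[
\soc (P(\mu) \rtimes \tau) \cong \bigoplus\nolimits_{w \text{ admissible}} M(\mu,\tau,w) .
\]
\item Suppose that $\tau$ and $\tilde \tau$ have the same L-parameter and that
$M(\mu,\tau,w) \cong M(\mu,\tilde \tau,\tilde w)$. Then $\tau \cong \tilde \tau$ and $w = \tilde w$.
\item Let $J = (b,c]$ be a layer such that, on its line, $\mu$ vanishes above $c$. Then
$M(\mu,\tau,w)^J$ equals $\sigma_{w_J}$ if $J$ is a jump, and $\Gamma (\mu |_J) \times T_b$ otherwise.
}
\end{thm}
\begin{proof}
Let $J$ be as in part (c). Put $\mu' = \mu - \mu |_J$ and $N = P(\mu') \rtimes \tau$, so that
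$P(\mu) \rtimes \tau = P(\mu |_J) \rtimes N$. By Lemmas \ref{lem:sat} and \ref{lem:J}.b,
$r_J N = \tau^J \otimes N_0$ and
\begin{align*}
\Hom (S,N) & \cong \Hom (S^J, \tau^J) \otimes \Hom (S_J, N_0) ,\\
\Hom (\pi, P(\mu) \rtimes \tau) & \cong \Hom (\pi^J, P(\mu |_J) \times \tau^J) \otimes \Hom (\pi_J,N_0)
\end{align*}
for all irreducible $S$ and $\pi$. So the socle of $P(\mu) \rtimes \tau$ is the direct sum of the
$\soc (\sigma \rtimes S_J)$, where $S$ runs through the summands of $\soc (N)$ and $\sigma$ through those of
$\soc (P(\mu |_J) \times \tau^J)$. The latter are listed in Lemmas \ref{lem:T} and \ref{lem:GL}, or by
(Z3) if $c = \infty$. By Lemmas \ref{lem:GL}.c and \ref{lem:J}.b, $\soc (\sigma \rtimes S_J)$ equals
$\mathcal S_J (S)$, for the point $w_J$ that belongs to $\sigma$.

We apply this to the highest layer that meets the support of $\mu$ on some line. Then part (a) follows
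by induction on $\sum_x \mu (x)$, and part (c) is a consequence of the above description.

For (b) we use the same induction. Let $M = M(\mu,\tau,w)$. The support of $M^J$ tells us whether
$\tau^J$ is $T_b$ or $T_b^-$, and then $M^J$ determines $w_J$ by Lemma \ref{lem:GL}.b. Finally
$S = \soc (\tau^J \rtimes M_J)$ is determined by $M$.
\end{proof}

In the setting of Theorem \ref{thm:pos}.c, with $c < \infty$ and $x \in [b,c)$, we note that
\begin{equation}\label{eq:detect}
J \text{ is a jump and } w_J = x \quad \Longleftrightarrow \quad
M(\mu,\tau,w)^{(x,c]} \cong \Gamma (\mu |_{(x,c]}) \times T_x^- .
\end{equation}
Indeed, the right hand side implies that $x$ is the largest point at which $M(\mu,\tau,w)$ is not full.

\section{The socle of a standard module}
\label{sec:main}

We call a multisegment dominant if all its segments $[u,a]$ satisfy $u + a \geq 0$. Fix a dominant
$\mf m$, with multiplicity function $m$, and a tempered $\tau$.

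A segment $[-b,a]$ of $\mf m$ with $b \geq 0$ has \emph{radius} $b$ and \emph{core} $[-b,b]$.
Let $C$ be the product of the representations $\delta_b$ given by all the cores. Let $\mu$ be
the multiplicity function of what remains of $\mf m$ when the cores are removed. It is supported on
positive points. Let $B$ be the union of $\Jord (\tau)$ and the set of radii.

By (T1), $C \rtimes \tau = \bigoplus_\eta \tau_\eta$, where $\eta : B \to \{\pm 1\}$ runs through the
extensions of $\epsilon_\tau$. The $\tau_\eta$ have a common L-parameter, $\Jord (\tau_\eta) = B$ and
$\epsilon_{\tau_\eta} = \eta$. In this section layers and jumps are those of $\tau_\eta$, unless another
tempered representation is mentioned. By (Z2)
\begin{equation}\label{eq:ambient}
\lambda (\mf m) \rtimes \tau \; \into \; P(\mu) \times C \rtimes \tau =
\bigoplus\nolimits_\eta P(\mu) \rtimes \tau_\eta .
\end{equation}
By Theorem \ref{thm:pos} the socle of the right hand side is multiplicity free. It consists of the
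representations
\[
M(\eta,w) := M(\mu,\tau_\eta,w), \qquad w \text{ an admissible marking of } \tau_\eta .
\]

\begin{defn}\label{def:valid}
For a jump $J = (b,c]$ of $\tau_\eta$, let $b_1 \in B$ be minimal such that $\eta$ is constant on
$B \cap [b_1,b]$. We call $B \cap [b_1,b]$ the \emph{run} of $J$. If the run meets $\Jord (\tau)$, then
$p_J - 1$ is defined as the largest element of the intersection. Otherwise $p_J = -b_1$.

A pair $(\eta,w)$, with $w$ a marking of $\tau_\eta$, is \emph{valid} for $(\mf m,\tau)$ if for every jump:
\begin{itemize}
\item[(V1)] $m (w_J + 1) \leq m(x)$ for all $x \in (w_J,c]$,
\item[(V2)] every point of $[p_J,w_J]$ lies in a segment of $\mf m$ with top at most $w_J$.
\end{itemize}
\end{defn}

The function $m - \mu$ is constant on each layer, so in (V1) we may replace $m$ by $\mu$. As
$p_J \leq b+1$, condition (V2) implies that $\mu > 0$ on $(b,w_J]$. Thus for a valid pair the marking
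is admissible.

\begin{thm}\label{thm:main}
Let $\mf m$ be dominant and $\tau$ tempered. The socle of $\lambda (\mf m) \rtimes \tau$ is the direct sum
of the mutually inequivalent irreducible representations $M(\eta,w)$, where $(\eta,w)$ runs through
the valid pairs.
\end{thm}

In view of \eqref{eq:ambient}, we have to show that for an admissible $w$, $M(\eta,w)$ embeds in
$\lambda (\mf m) \rtimes \tau$ if and only if (V2) holds. That is done in Propositions \ref{prop:nec}
and \ref{prop:suff}.

Let $c$ be an endpoint of a layer. We define $\mf m |_c$ by changing the segments on the line of $c$ as
follows. Those of radius larger than $c$ are replaced by their cores, and from the others we remove all
points larger than $c$. This does not affect $C$ and $B$. It replaces $\mu$ by a function $\mu |_c$ which
on this line vanishes above $c$. Let $w|_c$ be obtained from $w$ by putting $w_J$ equal to the lower
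endpoint of $J$, for all layers $J$ above $c$. For $M = M(\eta,w)$ we write
$M|_c = M(\mu |_c, \tau_\eta, w|_c)$.

\begin{lem}\label{lem:trunc}
\enuma{
\item If $M \into \lambda (\mf m) \rtimes \tau$, then $M|_c \into \lambda (\mf m |_c) \rtimes \tau$.
\item For $\mf m |_c$ and $(\eta,w|_c)$, the conditions \textup{(V1)} and \textup{(V2)} hold at all jumps
above $c$. At every other jump, each is equivalent to the same condition for $\mf m$ and $(\eta,w)$.
}
\end{lem}
\begin{proof}
(a) Put $P' = P(\mu - \mu |_c)$. We regard $M|_c$ and $N = \lambda (\mf m |_c) \rtimes \tau$ as
subrepresentations of $P(\mu |_c) \times C \rtimes \tau$. By construction $M \into P' \rtimes M|_c$, and by
(Z2) $M \into P' \rtimes N$. Since $M$ occurs once in the socle of $P(\mu) \times C \rtimes \tau$, the two
images coincide. By the exactness of induction $M|_c \cap N \neq 0$.\\
(b) Let $J = (b',c']$ be a jump with $b' \geq c$. Then $\mu |_c$ vanishes on $J$, which gives (V1). If
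$b' \in \Jord (\tau)$, then $[p_J,b']$ is empty. Otherwise $b'$ is a radius, and $\mf m |_c$ contains the
segment $[-b',b'] \supset [p_J,b']$. For a jump below $c$ it suffices to note that $\mu |_J$ and the segments
with top less than $c$ are unchanged. Nothing changes on the other lines.
\end{proof}

\begin{prop}\label{prop:nec}
If $M = M(\eta,w)$ embeds in $\lambda (\mf m) \rtimes \tau$, then $(\eta,w)$ is valid.
\end{prop}
\begin{proof}
Suppose that (V2) fails at the jump $J = (b,c]$, and write $v = w_J$ and $n = n_{\tau_\eta}(c)$. By Lemma
\ref{lem:trunc} we may assume that $\mf m = \mf m |_c$. By Theorem \ref{thm:pos}.c, $M$ is then full at
$v+1$ but not at $v$. We will contradict the latter.

There is an $x \in [p_J,v]$ such that all segments of $\mf m$ containing $x$ have top larger than $v$.
If $p_J = -b_1$ and $x \leq b_1$, we may replace $x$ by $-b_1$, because by dominance any segment
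containing $-b_1$ contains $x$. This leaves two cases:
\begin{itemize}
\item[(A)] $x > 0$ and $\Jord (\tau) \cap [x,c) = \emptyset$,
\item[(B)] $x = -b_1$ and the run of $J$ does not meet $\Jord (\tau)$.
\end{itemize}
From each segment $[u,a]$ of $\mf m$ which contains $x$ and has $u > -c$ we keep the part $[u,v+1]$.
Let $R$ be the product of the corresponding representations $\delta [u,v+1]$. We break the remainder of
$\mf m$ into cores and single positive points. Let $C_1$ be the product of these cores.

By (Z2), $\lambda (\mf m)$ embeds in the module of the new multisegment, which has the form
$X \times C_1$. So $M \into X \rtimes \tau_1$ for an irreducible summand $\tau_1$ of $C_1 \rtimes \tau$.
Breaking up $R$ as well and using Theorem \ref{thm:pos}.b, we see that $\epsilon_{\tau_1}$ is a
restriction of $\eta$.

In case (A) we have $\Jord (\tau_1) \cap [x,c) = \emptyset$, and we put $y = x$. In case (B) we have
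$\Jord (\tau_1) = B \setminus [b_1,b]$, and we let $(y,c]$ be the layer of $\tau_1$ which ends at $c$.
Either $y = 0 \notin \Jord (\tau_1)$, or $y$ is the predecessor of $b_1$ in $B$ and
$\eta (y) = -\eta (b) = \eta (c)$. In all cases $y \leq v$ and $(y,c]$ is not a jump of $\tau_1$, so
$\tau_1^{(y,c]} = T_y$ by Lemma \ref{lem:T}.

We can order the factors of $X$ as $P(\mu') \times R \times P(\mu'')$, where $\mu'$ counts the single
points in $(y,c]$. We claim that
\[
P(\mu'') \rtimes \tau_1 \into T_y \rtimes N_0 \qquad \text{with $N_0$ a $(y,c]$-reduced module.}
\]
In case (A) this holds because $\mu'' (x) = 0$, so that $P(\mu'')$ commutes with $T_y$. In case (B) it
follows from Lemmas \ref{lem:sat} and \ref{lem:J}.b. Thus
\[
M \into P(\mu') \times R \times T_y \rtimes N_0 .
\]
Put $I = (v+1,c]$. As $M$ is full at $v+1$, both sides have the same $I$-degree. By \eqref{eq:geo2}
\[
M_I \into P(\mu' |_{(y,v+1]}) \times R \times \delta [y+1,v+1]^n \rtimes N_0 .
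\]
All segments in $R \times \delta [y+1,v+1]^n$ contain $(y,v+1]$, so they commute with the factors of
$P(\mu' |_{(y,v+1]})$. Moreover they have top $v+1$. Hence
$M_I \into \rho_{v+1}^{\mu (v+1) + n} \rtimes N_1$ for some $N_1$. Together with $M \into M^I \rtimes M_I$,
this shows that $M$ is full at $v$.
\end{proof}

\begin{prop}\label{prop:suff}
If $(\eta,w)$ is valid, then $M(\eta,w)$ embeds in $\lambda (\mf m) \rtimes \tau$.
\end{prop}
\begin{proof}
We argue by induction on $\sum_x m(x)$, for all $\tau$ simultaneously. For $\mf m = 0$ there is nothing
to prove.

\emph{Step 1: segments that are their own core.}
Suppose that $\mf m = \mf m_1 + [-d,d]$, so that $\lambda (\mf m) = \lambda (\mf m_1) \times \delta_d$.
Let $\tau_1 \subset \delta_d \rtimes \tau$ be the summand with sign $\eta (d)$ at $d$. The objects
$\mu$, $\tau_\eta$ and $M(\eta,w)$ are the same for $(\mf m_1,\tau_1)$ as for $(\mf m,\tau)$. By induction
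it suffices to check (V2) for $(\mf m_1,\tau_1)$.

Only jumps $J = (b,c]$ on the line of $d$ with $d \leq b$ are affected. If $d$ lies in the run of $J$,
then $p_J$ is replaced by $\max (p_J,d+1)$, and $[-d,d]$ is not needed in (V2). If $d < b_1$, then $p_J$
does not change. Either $p_J > d$, or $p_J = -b_1$ and the segment that covers $p_J$ contains $[-d,d]$.
Again $[-d,d]$ is not needed.

From now on we assume that $u + a > 0$ for all segments of $\mf m$. We choose a line that meets $\mf m$,
and we let $J = (b,c]$ be the layer containing the largest top on that line. All radii on this line are
at most $b$. In particular, if $c < \infty$, then $c \in \Jord (\tau)$ and $n_{\tau_\eta}(c) = n_\tau (c)$.

\emph{Step 2: valid pairs such that $J$ is not a jump or $b \in \Jord (\tau)$.}
Write $M = M(\eta,w)$ and let $\mf m \cap J$ consist of the segments $\Delta \cap J$ with
$\Delta \in \mf m$. By Lemma \ref{lem:trunc}.b and induction,
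$M|_b \into \lambda (\mf m |_b) \rtimes \tau$. By (V2), elementary operations transform $\mf m \cap J$
into a multisegment containing $[b+1,w_J]$. Hence
\[
\Gamma \big( \mu |_J - 1_{(b,w_J]} \big) \times \delta [b+1,w_J] \into \lambda (\mf m \cap J) .
\]
Since $M = \mathcal S_J (M|_b)$, we obtain
\[
M \into \Pi := \lambda (\mf m \cap J) \times \lambda (\mf m |_b) \rtimes \tau .
\]
By (Z2) $\Pi$ contains $\lambda (\mf m) \rtimes \tau$, and by \eqref{eq:geo2} this subrepresentation
accounts for all of $r_J \Pi$. In the present case $\tau^J = \tau_\eta^J$ by Lemma \ref{lem:T}, so
$\deg_J M = \deg_J \Pi$ by Theorem \ref{thm:pos}.c. Therefore $M$ lies in $\lambda (\mf m) \rtimes \tau$.

\emph{Step 3: reduction of the remaining case to a count.}
Suppose that $b \notin \Jord (\tau)$. Fix $v \in [b,c)$ and let $\mathcal V$ be the set of valid pairs for
which $J$ is a jump and $w_J = v$. We may assume that $\mathcal V$ is nonempty. Then $b$ is a radius, the
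largest on its line. Call an irreducible representation $M$ \emph{of type $v$} if
\[
M^{(v,c]} \cong \Gamma (m |_{(v,c]}) \times T_v^- .
\]
By Proposition \ref{prop:nec} and \eqref{eq:detect}, every irreducible subrepresentation of
$\lambda (\mf m) \rtimes \tau$ of type $v$ is an $M(\eta,w)$ with $(\eta,w) \in \mathcal V$. The socle is
multiplicity free. So it suffices to find in $\lambda (\mf m) \rtimes \tau$ a direct sum of $|\mathcal V|$
irreducible representations of type $v$.

\emph{Step 4: some segment of radius $b$ has top at most $v$.}
Among these segments we choose $[-b,a]$ with $a$ maximal. Notice that $b < a \leq v$. If $a < v$, then by
(V2) $a+1$ lies in a segment with top at most $v$. Its bottom is larger than $-b$, so it is linked
with $[-b,a]$. We perform the elementary operation and repeat. That leads to a dominant multisegment
\[
\mf m_1 + [-b,v] \geq \mf m .
\]
It has the same radii as $\mf m$, and only segments with top in $(b,v]$ have been changed.
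As no segment precedes $[-b,v]$, Lemma \ref{lem:pair} gives
\[
\lambda (\mf m_1) \rtimes \tau' \into \lambda (\mf m_1) \times \delta [-b,v] \rtimes \tau
\into \lambda (\mf m) \rtimes \tau ,
\]
where $\tau'$ has the sign $s = -\epsilon_\tau (c)$ at $b$ and at $v$.

The set $B$ for $(\mf m_1,\tau')$ is $B \cup \{v\}$. Any $(\eta,w) \in \mathcal V$ has $\eta (b) = s$.
We extend $\eta$ by $\eta (v) = s$, and we mark the new jump $(v,c]$ with $v$. At this jump (V1) is
unchanged, and (V2) is vacuous because $v \in \Jord (\tau')$. At a jump $J'$ below $b$, the point $p_{J'}$
and the segments with top at most $w_{J'}$ are unchanged, while $m$ drops by one on all of $J'$.
The other jumps are not affected. So we have injected $\mathcal V$ into the set of valid pairs for
$(\mf m_1,\tau')$. By induction we obtain $|\mathcal V|$ inequivalent irreducible subrepresentations of
$\lambda (\mf m_1) \rtimes \tau'$, and by \eqref{eq:detect} they are of type $v$.

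\emph{Step 5: all segments of radius $b$ have top larger than $v$.}
We perform elementary operations on the segments of this line with top larger than $v$, until they are
pairwise unlinked. Their tops remain larger than $v$, and the radii do not change. By (V1), all resulting
segments that contain $v+1$ have top $c$. This gives a dominant multisegment
\[
k \cdot [-b,c] + \mf m_1 \geq \mf m ,
\]
where $k \geq 1$ and $\mf m_1$ has no segment of radius $b$. Since $[-b,c]$ is not linked with any
segment of $\mf m_1$,
\begin{equation}\label{eq:outer}
\delta [-b,c]^k \rtimes \big( \lambda (\mf m_1) \rtimes \tau \big) \into \lambda (\mf m) \rtimes \tau .
\end{equation}
Let $(\eta,w) \in \mathcal V$. The run of $J$ is not $\{b\}$, for otherwise $p_J = -b$ and (V2) would
provide a segment of radius $b$ with top at most $v$. So $b$ has a predecessor $b'$ in $B$, with
$\eta (b') = \eta (b)$. We restrict $\eta$ to $B \setminus \{b\}$, and we mark the jump $(b',c]$ with $v$.
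Then $p_{(b',c]} = p_J$. The segments with top at most $v$ are unchanged, and $m$ drops by $k$ on all of
$[-b,c]$. Hence we get a valid pair for $(\mf m_1,\tau)$, and it determines $(\eta,w)$.

By induction this yields $|\mathcal V|$ inequivalent irreducible subrepresentations $M_1$ of
$\lambda (\mf m_1) \rtimes \tau$. For each of them we pick an irreducible
$M \subset \delta [-b,c]^k \rtimes M_1$. The sum of these representations $M$ in \eqref{eq:outer} is direct.
Put $I = (v,c]$. By \eqref{eq:detect} $M_1^I = \Gamma (m |_I - k) \times T_v^-$, which commutes with
$\delta [-b,c]$. Therefore
\[
M \into \big( M_1^I \times \delta [v+1,c]^k \big) \rtimes \big( \delta [-b,v]^k \rtimes (M_1)_I \big) .
\]
The first bracket is the irreducible representation $\Gamma (m |_I) \times T_v^-$, and the second is
$I$-reduced. By Lemma \ref{lem:J}.b, $M$ is of type $v$. By Step 3 this completes the proof.
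\end{proof}

Propositions \ref{prop:nec} and \ref{prop:suff} establish Theorem \ref{thm:main}.

\section{Consequences and relations with open L-parameters}
\label{sec:cons}

In the first corollary we allow arbitrary lines, with $J_u$ as in Proposition \ref{prop:ugly}.
Part (b) is the counterpart for classical groups of the theorem of Jacquet and Shalika.

\begin{cor}\label{cor:all}
\enuma{
\item The socle of every standard module of a classical group is multiplicity free.
\item An irreducible representation embeds in some standard module if and only if it has the form
$\soc (\Gamma \rtimes M(\mu,\tau,w))$, with $M(\mu,\tau,w)$ as in Definition \ref{def:M} and $\Gamma$
irreducible, generic and supported in $J_u$.
}
\end{cor}
\begin{proof}
Part (a) and the necessity in (b) follow from Proposition \ref{prop:ugly} and Theorem \ref{thm:main}.
Conversely, $M(\mu,\tau,w)$ lies in the standard module $P(\mu) \rtimes \tau$, and every multisegment in
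$J_u$ can occur as $\mf n$ in Proposition \ref{prop:ugly}.
\end{proof}

For one segment we recover the following statement, compare \cite{Mui1,Ato3}.

\begin{cor}
Let $[u,a]$ be a segment on a self-dual line with $u + a > 0$. The socle of $\delta [u,a] \rtimes \tau$ has
length two if $u \leq 0$ and $\Jord (\tau) \cap [-u,a] = \emptyset$. Otherwise it is irreducible.
\end{cor}
\begin{proof}
Consider a jump $J = (b,c]$ with $b \in \Jord (\tau)$. Then $p_J = b+1$, and there is exactly one valid
choice for $w_J$. It is $a$ if $u \leq b+1 \leq a < c$, and $b$ otherwise. This settles the cases in which
$B = \Jord (\tau)$.

Otherwise $B = \Jord (\tau) \cup \{b\}$ with $b = -u$, and there are two choices for $\eta$. If $b$ is the
largest element of $B$ on its line, both contribute once. If not, let $c$ be its successor. For one $\eta$
the layer $(b,c]$ is not a jump. For the other, (V1) and (V2) can be met if and only if $a < c$, and then
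only by $w_J = a$.
\end{proof}

For the remainder we take the tower $SO_{2N+1}(F)$, the good line $\{ \nu^x : x \in \frac{1}{2} + \Z \}$ and
the trivial representation $\tau = 1$ of $SO_1 (F)$. On this line $\Jord (\tau) = \{-1/2\}$. All standard
modules $\lambda (\mf m) \rtimes 1$ are generic.

\begin{cor}\label{cor:count}
Let $\mf m = \sum_{i=1}^k [-b_i,a_i]$ with $k \geq 1$, $0 < b_1 < \cdots < b_k$ and $a_i > b_i$. Let $t$ be
the number of ways to divide $1,\ldots,k$ into blocks of consecutive indices, such that each block except
the last contains an $i$ with $a_i < b_j$, where $j$ is the first index of the next block. Then the
socle of $\lambda (\mf m) \rtimes 1$ has length $2t$.
\end{cor}
\begin{proof}
A sign function $\eta$ amounts to a sign $\eta (b_1)$ and a division into maximal blocks on which $\eta$
is constant. If $(-1/2,b_1]$ is a jump, its only valid marked point is $-1/2$. At a jump
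$J = (b_{j-1},b_j]$, condition (V2) requires that $b_{j-1}$ and $p_J$ lie in segments with top at most $w_J$.
If $p_J = 1/2$, the run of $J$ contains all $b_i$ with $i < j$. Otherwise the segment through $p_J$ has its
radius in the run. In both cases the block ending at $j-1$ must contain an $i$ with $a_i < b_j$.

Suppose that it does. The function $m$ is non-increasing on the positive points, so (V1) says that no top
lies strictly between $w_J$ and $b_j$. By (V2), $w_J$ is a top. Thus $w_J$ must be the largest top below
$b_j$, and that choice is valid.
\end{proof}

When $a_i < b_{i+1}$ for all $i < k$ the length is $2^k$, as in \cite{Cig}. When $a_i \geq b_k$ for all
$i$ it is two.

Recall that an L-parameter is open if its nilpotent element lies in the open orbit belonging to its
infinitesimal parameter. Up to equivalence there is just one open L-parameter with a given infinitesimal
parameter, and bounded L-parameters are open \cite[\S 7]{Sol}.

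\begin{prop}\label{prop:open}
\enuma{
\item The standard module $\delta [-\frac{1}{2},\frac{7}{2}] \times \delta [-\frac{3}{2},\frac{5}{2}] \rtimes 1$
of $SO_{21}(F)$ has at least two discrete series constituents which are not subrepresentations.
\item The standard module $\nu^{1/2} \times \delta [-\frac{1}{2},\frac{3}{2}] \rtimes 1$ of $SO_9 (F)$ has an
irreducible subrepresentation whose L-parameter is not open.
}
\end{prop}
\begin{proof}
(a) By Corollary \ref{cor:count} the socle has length two. Consider the four discrete series
representations with L-parameter $S_2 \oplus S_4 \oplus S_6 \oplus S_8$ and signs $(s,s',s',s)$. By Lemma
\ref{lem:pair}, applied twice, they embed in
$\delta [-\frac{3}{2},\frac{5}{2}] \times \delta [-\frac{1}{2},\frac{7}{2}] \rtimes 1$. Hence all four are
constituents of the standard module.\\
(b) Take $\eta (1/2) = -1$ and mark the jump $(-1/2,1/2]$ with $-1/2$. This pair is valid. Let $M$ be the
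associated subrepresentation. By Theorem \ref{thm:pos}.c, $M^{\{3/2\}} = \nu^{3/2}$ and
$M_{\{3/2\}} = M|_{1/2}$ has $\{1/2\}$-degree two.

The open L-parameter with the infinitesimal parameter of $M$ is $S_4 \oplus S_2 \oplus S_2$. Its L-packet
for $SO_9 (F)$ has two members $\pi_\pm$, with sign $+1$ at $3/2$ and sign $\pm 1$ at $1/2$. By (T2), $\pi_-$
is $\{3/2\}$-reduced and $(\pi_+)_{\{3/2\}}$ has $\{1/2\}$-degree three. So $M$ is not in this L-packet.
\end{proof}

It is conjectured in \cite[Introduction]{Sol} that a constituent with an open L-parameter and trivial
enhancement is always a subrepresentation. Proposition \ref{prop:open}.a shows that the condition on the
enhancement cannot be omitted.

\end{document}
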